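\documentclass{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}

\title[Averaging over cuts]{Residual generic ergodicity by averaging over cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ralston and Troubetzkoy \cite{RT} proved that, for a residual set of translation surfaces in every stratum, almost every Abelian group extension built from \emph{cuts} is ergodic in almost every direction. We give a short proof, which reduces the theorem to one inequality and verifies that inequality by averaging over the cuts.
\end{abstract}
\maketitle

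\section{Introduction}

A translation surface is made by gluing plane polygons along their sides by translations, and it carries a straight-line flow in each direction. On the square torus this flow is ergodic exactly when its slope is irrational. Kerckhoff, Masur, and Smillie proved that ergodicity in almost every direction persists on all compact translation surfaces \cite{KMS}.

For infinite periodic covers the answer depends on the cover. Hubert and Weiss obtained ergodicity in almost every direction for $\Z$-covers which have the lattice property and contain an infinite strip \cite{HW}, whereas Fr\c{a}czek and Ulcigrai found large families of covers on which almost no direction is ergodic \cite{FU}; see \cite{DHV} for an account of the subject. Skew products by typical real step functions of mean zero were shown to be ergodic over linearly recurrent interval exchanges by Chaika and Robertson \cite{CR}, and over typical ones by Argentieri, Berk, and Trujillo \cite{ABT}. Ralston and Troubetzkoy considered extensions by arbitrary locally compact Abelian groups, defined by pairs of parallel cuts. They proved ergodicity for almost all cuts and directions, first on square-tiled surfaces with a single-cylinder direction \cite{RT0}, and then on a residual subset of each stratum \cite{RT}.

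In this article we give a simpler proof of the last result. We keep the geometric idea of \cite{RT0,RT}: approximate by single-cylinder directions on a dense set of tiled surfaces, where the ergodic sums can be read off from the positions of the endpoints of the cuts. The proof in \cite{RT} then arranges those endpoints along nested subsequences, builds quasi-rigidity sets, and transports them to nearby surfaces by perturbing the cylinders. We replace these three steps with a single inequality, \eqref{eqn - return} below, whose constant depends only on the number of cuts. On the tiled surfaces it follows from the Riemann--Lebesgue lemma. It makes no mention of cylinders, and passes to a residual set by Fatou's lemma. It implies ergodicity directly. We also need no Diophantine theory of Fuchsian groups. Beyond textbook material, the proof uses only the two theorems on compact surfaces stated in \S\ref{section - background}.

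Several of the devices are familiar. The inequality is a quantitative form of Schmidt's essential value condition \cite{S}; compare \cite{ALV}. Equidistribution of typical discontinuities is a standard tool for step cocycles over rotations (see e.g.\ \cite{CDS}), and is used in pointwise form in \cite{RT}. Passing from a dense family of systems to a residual one is the method by which \cite{KMS} produces ergodic polygons.

\section{Background and Setup of the Construction}\label{section - background}

Throughout, $M$ is a compact connected translation surface of area one, $\mu$ is its area measure, and $\Sigma$ is its set of singularities. Directions are unit vectors $\theta\in\mathbb{S}^1$, and $\varphi_t=\varphi_t^\theta$ is the flow in direction $\theta$. We write $\T=\R/\Z$ and $v\wedge w=\det(v,w)$.

\begin{definition}
A \emph{collection of $N$ cuts} on $M$ is a point
\[\gamma=(y_j^+,y_j^-,u_j)_{j=1}^N\in\Gamma_N=(M\times M\times\R^2)^N.\]
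The cut $\gamma_j^\pm$ is the straight segment with initial point $y_j^\pm$ and displacement $u_j$. A parameter $\psi=(\theta,\gamma)\in\mathcal{P}_N=\mathbb{S}^1\times\Gamma_N$ is \emph{regular} if all the cuts miss $\Sigma$ and are transverse to $\theta$.
\end{definition}

Both $\Gamma_N$ and $\mathcal{P}_N$ carry the product Lebesgue measure. Almost every parameter is regular, and we ignore the others. In \cite{RT} the initial points are instead chosen in the plane and carried to $M$ along straight lines from a marked point. The map which carries them is defined off countably many rays and is locally a translation, so it pulls null sets back to null sets. Hence ``almost every'' in our sense implies ``almost every'' in the sense of \cite{RT}, for any choice of marked point.

Let $G$ be a metrizable locally compact Abelian group, and let $g_1,\dots,g_N$ generate a dense subgroup of $G$; in particular Haar measure $\nu$ is $\sigma$-finite. Let $n_j^\pm(t,x)$ be the number of crossings of $\gamma_j^\pm$ by the orbit of $x$ during $[0,t)$. The \emph{skew product} is the flow on $(M\times G,\mu\times\nu)$ given by
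\[\tilde\varphi_t(x,g)=(\varphi_t x,\,g+S_t(x)),\qquad S_t(x)=\sum_{j=1}^N\bigl(n_j^+(t,x)-n_j^-(t,x)\bigr)g_j .\]
It is \emph{ergodic} if every invariant measurable set is null or has null complement.

\begin{definition}[\cite{RT}]
We write $M\in\mathcal{E}$ if, for every $G$, every $N$, and almost every $\psi\in\mathcal{P}_N$, the skew product is ergodic for all $g_1,\dots,g_N$ which generate a dense subgroup of $G$.
\end{definition}

The \emph{stratum} $\cH=\cH(d_1,\dots,d_m)$ consists of the surfaces of area one whose cone angles are $2\pi(d_1+1),\dots,2\pi(d_m+1)$. A subset is \emph{residual} if it contains a dense $G_\delta$ set, that is, a dense countable intersection of open sets. We quote two results.

\begin{theorem*}[Kerckhoff--Masur--Smillie \cite{KMS}]
For every $M$, the flow $\varphi_t^\theta$ is ergodic for almost every $\theta$.
\end{theorem*}

\begin{theorem*}[{Kontsevich--Zorich \cite[Lemma 18, Remark 7]{KZ}; see also \cite[\S1]{Z}}]
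The surfaces which consist of a single horizontal cylinder and its boundary are dense in $\cH$.
\end{theorem*}

We use the usual local description of $\cH$. Away from the closed, nowhere dense set of orbifold points, $\cH$ is covered by countably many open sets $U$, each obtained by triangulating one surface by saddle connections and slightly varying the edge vectors. It suffices to prove residuality in each $U$. (The zippered rectangles of \cite{RT} are, on a dense open set, another system of local coordinates, so they give the same notion of residual set.) Maps which are affine on each triangle identify all $M\in U$ with one topological surface $X$. The area measures $\mu_M$ on $X$ are equivalent, with relative densities which are constant on triangles and continuous in $M$. In particular, the space $\mathcal{P}_N$ and its null sets do not depend on $M\in U$.

Suppose now that $\pi:M\to\R^2/\Lambda$ is a translation covering of degree $k$, ramified only over $0$, so that the lattice $\Lambda$ has covolume $1/k$. If $w=kv$ with $v\in\Lambda$ primitive, then $w\wedge\Lambda=\Z$, and we may define
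\[\xi_w:M\to\T,\qquad \xi_w(x)=w\wedge\pi(x).\]
The level sets of $\xi_w$ are the preimages of the closed geodesics of the torus parallel to $v$.

\begin{definition}
We call $w$ a \emph{core vector} if $\xi_w^{-1}(s)$ is connected for every $s\neq0$. A surface which admits such a covering with at least one core vector is a \emph{single-row surface}.
\end{definition}

For a core vector $w$, the set $\{\xi_w\ne0\}$ is one flat cylinder, the quotient of a plane strip by $\Z w$. The level sets of $\xi_w$ are its closed geodesics.

\begin{lemma}\label{lemma - dense}
Single-row surfaces are dense in $\cH$.
\end{lemma}
\begin{proof}
A surface as in the Kontsevich--Zorich theorem is a parallelogram whose lateral sides are glued together, and whose top and bottom are divided into the same saddle connections in different orders. Change the lengths of these saddle connections slightly, keeping their sum $\ell$, so that they are all integer multiples of $\ell/k$ for some $k$. The new surface is a row of $k$ translates of one parallelogram, glued side to side. It covers the torus made from that parallelogram, and $(\ell,0)$ is a core vector.
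\end{proof}

Our goal is the following.

\begin{theorem}[Ralston--Troubetzkoy \cite{RT}]\label{theorem - main}
The set $\mathcal{E}$ is residual in every stratum $\cH(d_1,\dots,d_m)$.
\end{theorem}

The proof will give, for each surface in a residual set, one full-measure set of parameters which serves for all groups $G$.

\section{Proof of Residual Generic Ergodicity}

For a regular $\psi\in\mathcal{P}_N$, let $\epsilon_j$ be the sign of $\theta\wedge u_j$, and put
\[K_t(x)=\Bigl(\epsilon_j\bigl(n_j^+(t,x)-n_j^-(t,x)\bigr)\Bigr)_{j=1}^N\in\Z^N.\]
The $j$th coordinate is the algebraic intersection number of the orbit segment with $\gamma_j^+-\gamma_j^-$. Let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. For a measurable set $B\subset M$ define the return set
\[R_t^i(B)=\{x\in B:\ \varphi_tx\in B,\ K_t(x)=e_i\}.\]
The whole proof concerns the inequality
\begin{equation}\label{eqn - return}
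\sup_{t\in\Q^+}\mu\bigl(R_t^i(B)\bigr)\ \ge\ c\,\mu(B),\qquad c=5^{-(3N+1)}.
\end{equation}
We show in turn that it defines a $G_\delta$ set of surfaces, that it holds on single-row surfaces, and that it implies ergodicity.

\begin{lemma}\label{lemma - G delta}
Fix $U$, $N$, $i$, and an open set $B\subset X$. The surfaces $M\in U$ on which \eqref{eqn - return} holds for almost every $\psi\in\mathcal{P}_N$ form a $G_\delta$ set.
\end{lemma}
\begin{proof}
Write $\rho(M,\psi)$ for the left side of \eqref{eqn - return}. Let $M_n\to M$ in $U$, let $\psi$ be regular on $M$, and fix $t$. For almost every $x$, the orbit segment from $x$ to $\varphi_tx$ on $M$ misses $\Sigma$ and the endpoints of the cuts, and its own endpoints lie off the cuts. Translation charts on small discs of $X\setminus\Sigma$ vary continuously with the surface. Hence so does any straight segment which misses $\Sigma$ and has prescribed initial point and displacement. The intersection number of two arcs does not change as long as the endpoints of each stay off the other, so $K_t(x)$ is the same on $M_n$ as on $M$ for large $n$.

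Since $B$ is open, almost every point of the set $R_t^i(B)$ for $M$ therefore belongs to the corresponding set for $M_n$ for all large $n$. Applying Fatou's lemma and taking the supremum over $t$, we get
\[\rho(M,\psi)\le\liminf_n\rho(M_n,\psi).\]
Fix a probability measure $P$ on $\mathcal{P}_N$ equivalent to Lebesgue measure. By Fatou's lemma again,
\[D(M)=\int\max\bigl\{c\,\mu_M(B)-\rho(M,\psi),\,0\bigr\}\,dP(\psi)\]
is upper semicontinuous on $U$, the integrand being bounded by $1$. The set in question is $\{D=0\}=\bigcap_n\{D<1/n\}$.
\end{proof}

Next we approximate a typical direction by core vectors. The corresponding step in \cite{RT0,RT} appeals to theorems of Patterson and Sullivan \cite{P,Su}. Continued fractions are enough, together with a density argument of the kind introduced by Cassels \cite{C}.

\begin{lemma}\label{lemma - approximation}
Let $M$ be a single-row surface. For almost every $\theta$ there are core vectors $w_n$ and times $t_n\in\Q^+$ such that
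\[|w_n|\to\infty,\qquad |w_n|\,|t_n\theta-w_n|\to0 .\]
\end{lemma}
\begin{proof}
It is enough to find real $t_n>0$. That assertion is unaffected by a linear change of coordinates or by dividing all core vectors by $k$. So take $\Lambda=\Z^2$, and replace the core vectors by the set $V=-V$ of primitive vectors whose closed geodesics in $\T^2\setminus\{0\}$ have connected preimages.

For $T\in GL_2(\Z)$, the nonempty set $T^{-1}V$ is associated in the same way with the covering $T^{-1}\circ\pi$. The punctured torus has only finitely many coverings of degree $k$ up to isomorphism, as each is given by two permutations. So there are only finitely many sets $T^{-1}V$, and for some $C\ge1$ each contains a vector of $\ell^1$ norm at most $C$.

Let $\theta$ have irrational slope $\alpha$, with convergents $p_j/q_j$, and let $T$ have columns $(q_j,p_j)$ and $(q_{j+1},p_{j+1})$. Both columns satisfy $|q|\le q_{j+1}$ and $|q\alpha-p|\le1/q_{j+1}$. Hence some $(q,p)\in V$ satisfies $|q|\le Cq_{j+1}$ and $|q\alpha-p|\le C/q_{j+1}$. Letting $j\to\infty$, we find vectors $(q,p)\in V$ with $q$ arbitrarily large and
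\begin{equation}\label{eqn - dirichlet}
|\alpha-p/q|\le C^2/q^2 .
\end{equation}

For $0<\delta\le1$, let $F_\delta$ be the set of irrationals which lie in none of the intervals $(p/q-\delta/q^2,\,p/q+\delta/q^2)$ with $(q,p)\in V$ and $q>0$. By \eqref{eqn - dirichlet}, every irrational is the center of arbitrarily short intervals, of radius $2C^2/q^2$, in which the complement of $F_\delta$ has relative measure at least $\delta/(2C^2)$. By the Lebesgue density theorem, $F_\delta$ is null.

For almost every $\alpha$ there is thus a sequence of $(q,p)\in V$ with $q>0$ along which $q\,|q\alpha-p|\to0$. Along it $q\to\infty$ and $|(q,p)|\cdot|q(1,\alpha)-(q,p)|\to0$. Since $V=-V$, this proves the lemma for both directions of slope $\alpha$.
\end{proof}

We come to the main computation. Instead of following one collection of cuts along a subsequence, we integrate over the cuts.

\begin{lemma}\label{lemma - average}
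Let $M$ be a single-row surface, let $B\subset M$ be open, and let $1\le i\le N$. Then \eqref{eqn - return} holds for almost every $\psi\in\mathcal{P}_N$.
\end{lemma}
\begin{proof}
Fix $\theta$, $w_n$, $t_n$ as in Lemma \ref{lemma - approximation}, and write $\xi_n=\xi_{w_n}$ and $r_n=t_n\theta-w_n$. Let $L_n:M\times\Gamma_N\to\T^{3N+1}$ send $(x,\gamma)$ to the point with coordinates
\[s=\xi_n(x),\qquad a_j^\pm=\xi_n(y_j^\pm)-\xi_n(x),\qquad b_j=w_n\wedge u_j \pmod 1,\]
which we represent by numbers in $[0,1)$. Let $\Omega\subset\T^{3N+1}$ be the box
\[s,b_1,\dots,b_N\in(0.4,0.6),\qquad a_i^+\in(0.7,0.9),\qquad\text{all other }a_j^\pm\in(0.1,0.3).\]
Its volume is $c$.

Divide $M$ into the $k$ parallelograms lying over a fundamental domain of $\Lambda$. In the resulting plane coordinates, a nontrivial integer combination of the coordinates of $L_n$ is a nontrivial integer combination of $w_n\wedge x$, $w_n\wedge y_j^\pm$, and $w_n\wedge u_j$. This is a linear form of norm at least $|w_n|$, which tends to infinity. By the Riemann--Lebesgue lemma, $\int_{B\times Z}\chi\circ L_n\to0$ for every nontrivial character $\chi$ of $\T^{3N+1}$ and every $Z\subset\Gamma_N$ of finite measure $|Z|$. The image under $L_n$ of Lebesgue measure on $B\times Z$ thus converges weakly to $\mu(B)|Z|$ times Haar measure, and so
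\begin{equation}\label{eqn - equidistribution}
\bigl|(B\times Z)\cap L_n^{-1}\Omega\bigr|\longrightarrow c\,\mu(B)\,|Z| .
\end{equation}

Take $n$ so large that $|w_n||r_n|<0.1$. We claim that $x\in R^i_{t_n}(B)$ whenever $L_n(x,\gamma)\in\Omega$ and
\begin{equation}\label{eqn - ball}
\text{the closed ball of radius $|r_n|$ about $x$ lies in $B$ and misses the cuts.}
\end{equation}
Let $W$ be the set where $\xi_n$ is at distance less than $0.1$ from $s$. It is a subcylinder of $\{\xi_n\ne0\}$. At the endpoints of the cuts, $\xi_n-s$ takes the values $a_j^\pm$ and $a_j^\pm+b_j$, which are more than $0.1$ away from the integers. So $W$ contains no endpoint of a cut.

Starting from $x$, move by $t_n\theta$ and then by $-r_n$. Along this path $\xi_n$ differs from $s$ by at most $|w_n\wedge r_n|<0.1$, so the path stays in $W$. Its total displacement is $w_n$, so it is a loop, homotopic in $W$ to the closed geodesic $\xi_n^{-1}(s)$ oriented by $w_n$. By \eqref{eqn - ball}, its second leg lies in $B$ and misses the cuts. Hence $\varphi_{t_n}x\in B$, and each cut has the same intersection number with the orbit segment as with $\xi_n^{-1}(s)$.

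Along $\gamma_j^\pm$, a real lift of $\xi_n-s$ runs linearly from $a_j^\pm\in(0,1)$ to $a_j^\pm+w_n\wedge u_j$. The intersection number is the signed count of the integers it passes, namely
\[\lfloor a_j^\pm+w_n\wedge u_j\rfloor=\lfloor w_n\wedge u_j\rfloor+\lfloor a_j^\pm+b_j\rfloor .\]
The first term on the right is the same for $\gamma_j^+$ and $\gamma_j^-$. The second is $1$ for $\gamma_i^+$ and $0$ for every other cut. Thus $K_{t_n}(x)=e_i$, and the claim is proved.

Since $B$ is open and $r_n\to0$, almost every $(x,\gamma)\in B\times Z$ satisfies \eqref{eqn - ball} for all large $n$. The claim and \eqref{eqn - equidistribution} therefore give
\[\int_Z\sup_{t\in\Q^+}\mu\bigl(R_t^i(B)\bigr)\,d\gamma\ \ge\ \liminf_n\int_Z\mu\bigl(R^i_{t_n}(B)\bigr)\,d\gamma\ \ge\ c\,\mu(B)\,|Z| .\]
As $Z$ is an arbitrary set of finite measure, \eqref{eqn - return} holds for almost every $\gamma$. This is so for almost every $\theta$, and Fubini's theorem finishes the proof.
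\end{proof}

Only in the last lemma does the group $G$ play a role.

\begin{lemma}\label{lemma - ergodic}
Let $\psi=(\theta,\gamma)$ be regular on a surface $M$, with $\varphi_t^\theta$ ergodic. Suppose that \eqref{eqn - return} holds for all $i$ and for all $B$ in a family which is dense among measurable sets for the distance $\mu(A\triangle B)$. Then the skew product is ergodic for every $G$ and all $g_1,\dots,g_N$ which generate a dense subgroup of $G$.
\end{lemma}
\begin{proof}
We have $|\mu(R_t^i(A))-\mu(R_t^i(B))|\le2\mu(A\triangle B)$ for all $t$, so \eqref{eqn - return} holds for every measurable set.

Let $E\subset M\times G$ be invariant, with slices $E_g=\{x:(x,g)\in E\}$. Fix $i$ and put $h=\epsilon_ig_i$, so that $S_t(x)=h$ whenever $K_t(x)=e_i$. By invariance and Fubini's theorem, almost every $g$ has the following property: for all $t\in\Q^+$ and almost every $x\in E_g$ with $K_t(x)=e_i$, we have $\varphi_tx\in E_{g+h}$. For such $g$, all the sets $R_t^i(E_g\setminus E_{g+h})$ with $t\in\Q^+$ are null, so $E_g\setminus E_{g+h}$ is null by \eqref{eqn - return}. The same argument applies to the complement of $E$. Thus translation by $g_i$ preserves $E$ up to a null set.

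The translations with this property form a subgroup of $G$, which is closed because translation is continuous on $L^1(\mu\times\nu)$. It is therefore all of $G$. Hence $E=A\times G$ up to a null set, where $A\subset M$ is invariant under $\varphi_t$, and so $\mu(A)$ is $0$ or $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem - main}]
Fix one of the open sets $U$, and let $\mathcal{B}$ be the family of finite unions of sets from a countable base of $X$. This family is countable, and is dense among measurable sets for every $\mu_M$. For each $N$, each $i\le N$, and each $B\in\mathcal{B}$, the surfaces on which \eqref{eqn - return} holds for almost every $\psi$ form a $G_\delta$ subset of $U$ by Lemma \ref{lemma - G delta}. This subset is dense by Lemmas \ref{lemma - dense} and \ref{lemma - average}. By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$ set in $U$.

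Let $M$ belong to this intersection. For each $N$, almost every $\psi\in\mathcal{P}_N$ is regular, satisfies \eqref{eqn - return} for all $i$ and all $B\in\mathcal{B}$, and has an ergodic direction $\theta$ by the Kerckhoff--Masur--Smillie theorem. Lemma \ref{lemma - ergodic} shows that $M\in\mathcal{E}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALV} J.~Aaronson, M.~Lema\'nczyk, and D.~Voln\'y. A cut salad of cocycles. \emph{Fund. Math.}, 157:99--119, 1998.

\bibitem{ABT} F.~Argentieri, P.~Berk, and F.~Trujillo. Ergodicity of skew-products over typical IETs. arXiv:2405.07645.

\bibitem{C} J.~W.~S. Cassels. Some metrical theorems in Diophantine approximation. I. \emph{Proc. Cambridge Philos. Soc.}, 46:209--218, 1950.

\bibitem{CR} J.~Chaika and D.~Robertson. Ergodicity of skew products over linearly recurrent IETs. arXiv:1709.01575.

\bibitem{CDS} J.-P. Conze, T.~Downarowicz, and J.~Serafin. Correlation of sequences and of measures, generic points for joinings and ergodicity of certain cocycles. arXiv:1503.03286.

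\bibitem{DHV} V.~Delecroix, P.~Hubert, and F.~Valdez. \emph{Infinite translation surfaces in the wild}. arXiv:2403.05424.

\bibitem{FU} K.~Fr\c{a}czek and C.~Ulcigrai. Non-ergodic $\Z$-periodic billiards and infinite translation surfaces. \emph{Invent. Math.}, 197:241--298, 2014.

\bibitem{HW} P.~Hubert and B.~Weiss. Ergodicity for infinite periodic translation surfaces. \emph{Compos. Math.}, 149:1364--1380, 2013.

\bibitem{KMS} S.~Kerckhoff, H.~Masur, and J.~Smillie. Ergodicity of billiard flows and quadratic differentials. \emph{Ann. of Math. (2)}, 124:293--311, 1986.

\bibitem{KZ} M.~Kontsevich and A.~Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. \emph{Invent. Math.}, 153:631--678, 2003.

\bibitem{P} S.~J. Patterson. Diophantine approximation in Fuchsian groups. \emph{Philos. Trans. Roy. Soc. London Ser. A}, 282:527--563, 1976.

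\bibitem{RT0} D.~Ralston and S.~Troubetzkoy. Ergodic infinite group extensions of geodesic flows on translation surfaces. \emph{J. Mod. Dyn.}, 6:477--497, 2012. arXiv:1201.3738.

\bibitem{RT} D.~Ralston and S.~Troubetzkoy. Residual generic ergodicity of periodic group extensions over translation surfaces. arXiv:1406.4021.

\bibitem{S} K.~Schmidt. \emph{Cocycles on ergodic transformation groups}. Macmillan Lectures in Mathematics, vol.~1. Macmillan, 1977.

\bibitem{Su} D.~Sullivan. Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics. \emph{Acta Math.}, 149:215--237, 1982.

\bibitem{Z} A.~Zorich. Explicit Jenkins--Strebel representatives of all strata of Abelian and quadratic differentials. \emph{J. Mod. Dyn.}, 2:139--185, 2008.

\end{thebibliography}

\end{document}
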